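\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cnj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CD}{\mathcal D}

\title{A short proof of Gordon's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bachman and Qiu that a connected sum
of Heegaard splittings of closed, orientable 3-manifolds is stabilized only
if one of the summands is. A destabilizing pair of disks for the sum
determines a graph on the summing sphere. The proof consists of reordering
the edges of this graph, and its main tool is the cancellation of a 1-handle
against a 2-handle.
\end{abstract}
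\maketitle

\noindent
Keywords: Heegaard Splitting, Stabilization, Connected Sum

\section{Introduction}

Let $H_1$ and $H_2$ be Heegaard surfaces in closed, orientable 3-manifolds
$M_1$ and $M_2$. A trivial handle of either surface is still a trivial handle
of the Heegaard surface $H_1 \# H_2$ in $M_1 \# M_2$. Gordon predicted that
the sum has no trivial handle when the summands have none
\cite[Problem 3.91]{kirby}:

\begin{cnj}[Gordon's Conjecture]
If neither $H_1$ nor $H_2$ is stabilized, then $H_1 \# H_2$ is not stabilized.
\end{cnj}

This was proved independently by Bachman \cite{bachman} and Qiu \cite{qiu}.
Bachman's proof, later recast by Johnson \cite{johnson}, uses critical
surfaces, Cerf theory, and sequences of generalized Heegaard splittings.
Qiu's proof is combinatorial, and was simplified by Qiu and Scharlemann
\cite{qs}. They cut a destabilizing pair of disks along the summing sphere
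and alter the pieces by repeated band sums. To control this process they
carry along a system of ``overpass arcs'' subject to four conditions, two
auxiliary surfaces, and two kinds of intersection pairing.

Here we give a proof (Theorem \ref{t:main}) in which the disks are chosen
once and never altered, so that none of this bookkeeping arises. Only the
order in which the disks are listed changes. No irreducibility is assumed,
and we need neither Haken's lemma nor the classification of splittings of
$S^3$. We do not treat the separate uniqueness theorem of \cite{bachman}.

The plan is as follows. Let $(V,W)$ be a destabilizing pair for
$H_1 \# H_2$. In Section \ref{s:graph} we use it to build a submanifold $X$
of $M_1 \sqcup M_2$, a graph $\Gamma$ on the summing sphere, and one disk in
$X$ for each edge of $\Gamma$. Some edges come from $V$ and the others from
$W$. Given an ordering $\sigma$ of the edges, in Section \ref{s:orderings} we
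cut $X$ along the disk of every edge that comes first in some cycle, and call
the result $X(\sigma)$. If the edges from $W$ are listed first, then
$\partial X(\sigma)$ is isotopic to $H_1 \sqcup H_2$. If the edges from $V$
are listed first, then $X(\sigma)$ has a trivial handle. The key step is
Lemma \ref{l:swap}: swapping two consecutive edges either preserves the
isotopy class of $X(\sigma)$ or reveals a trivial handle in it.

Several ingredients come from earlier work. Cutting $V$ and $W$ into trees of
disks rooted at $V \cap W$, ordering the pieces, and asking whether two
pieces lie in the same summand are all taken from \cite{qiu, qs}, the closest
predecessors of this paper. Boundary compressing a sphere and studying the
resulting planar surface goes back to Haken's lemma \cite{haken},
\cite[II.7]{jaco}. Lemma \ref{l:trade} is a form of Waldhausen's lemma on
{\it good systems} of disks. His classification of the splittings of $S^3$
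also passes to a stabilization, and then either exchanges a disk of a good
system or finds an extra trivial handle \cite{waldhausen} (see also
\cite{schleimer}). The edges whose disks we leave uncut form the greedy
spanning tree of Kruskal \cite{kruskal}. Finally, the two cases that end the
proof of Lemma \ref{l:swap} resemble the eyeglass twists and bubble moves of
Freedman and Scharlemann \cite{fs}. What we add is the graph $\Gamma$ and the
use of its orderings to pass from one good system to another.

\section{Definitions}

We work in the piecewise linear category.

\subsection{Regions, disks and cancelling pairs}

Let $N$ be a closed, orientable 3-manifold, possibly disconnected. A
{\it region} is a compact 3-dimensional submanifold $X \subset N$. We write
$X \simeq X'$ if two regions are ambient isotopic. Recall that
$X \cup B \simeq X$ whenever $B$ is a ball that meets $X$ in a single disk,
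lying in the boundary of both.

An {\it inner disk} for $X$ is a disk properly embedded in $X$. An {\it outer
disk} is a disk properly embedded in $\overline{N-X}$. Neither is required to
be essential. If $\CD$ is a family of pairwise disjoint inner and outer disks,
then $X/\CD$ denotes the region obtained from $X$ by removing a product
neighborhood of each inner disk and adding a product neighborhood of each
outer disk. It is well defined up to isotopy. We always take these
neighborhoods so thin that any other disk under discussion which misses $\CD$
remains an inner or outer disk for $X/\CD$.

\begin{dfn}
A {\it cancelling pair} $(D,C)$ for $X$ consists of an inner disk $D$ and an
outer disk $C$ whose boundaries meet transversely in exactly one point.
\end{dfn}

\begin{lem}
\label{l:cancel}
If $(D,C)$ is a cancelling pair for $X$, then $X/D \simeq X/C$.
\end{lem}

\begin{proof}
We obtain $X/C$ from $X/D$ by attaching a 1-handle with co-core $D$, and then
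a 2-handle with core $C$ that runs over it once. The union of the two handles
is a ball that meets $X/D$ in a disk.
\end{proof}

\subsection{Heegaard splittings}
\label{s:heegaard}

A {\it Heegaard splitting} $M=\CV \cup_H \CW$ of a closed, connected,
orientable 3-manifold is a decomposition into two handlebodies that meet in
their common boundary, the {\it Heegaard surface} $H$.

Suppose $M_i=\CV_i \cup_{H_i} \CW_i$ for $i=1,2$. Choose a ball
$B_i \subset M_i$ that meets $H_i$ in an equatorial disk, and put
$M_i^*=\overline{M_i-B_i}$. Glue $M_1^*$ to $M_2^*$ along their boundaries,
matching $\CV_1 \cap \partial B_1$ with $\CV_2 \cap \partial B_2$. The result
is the {\it connected sum} $\CV \cup_H \CW$, a splitting of $M=M_1 \# M_2$
with Heegaard surface $H=H_1 \# H_2$. (The other way of matching the sides is
covered by exchanging the names $\CV_2$ and $\CW_2$.) The {\it summing
sphere} $S=M_1^* \cap M_2^*$ meets each of $\CV$ and $\CW$ in a disk.

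A splitting is {\it stabilized} if it is the connected sum of some splitting
with the standard genus one splitting of $S^3$. We use the following standard
reformulation; see \cite[Section 4]{schleimer}.

\begin{fact}
\label{f:stabilized}
A Heegaard splitting $\CV \cup_H \CW$ is stabilized if and only if the region
$\CV$ has a cancelling pair.
\end{fact}

Indeed, the two meridian disks of the genus one summand form such a pair.
Conversely, a regular neighborhood of a cancelling pair is a ball that meets
$H$ in a standard punctured torus.

\section{The Graph on the Summing Sphere}
\label{s:graph}

For the rest of the paper we keep the notation of Section \ref{s:heegaard},
and we put $N=M_1 \sqcup M_2$. Thus $N$ is obtained by cutting $M$ along $S$
and capping off with $B_1$ and $B_2$. A subset of $S$ has a copy on each
$\partial B_i$, and we use the same name for both copies.

Fix a cancelling pair $(V,W)$ for $\CV$, and let $x$ be the point $V \cap W$.
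We may assume that $x \notin S$ and that $V$ and $W$ are transverse to $S$.
We may also assume that they meet $S$ only in arcs, since loops can be
removed by surgery along innermost subdisks of $S \cap \CV$ and $S \cap \CW$,
without changing $\partial V$ or $\partial W$. Call the components of
$V \cap S$ the {\it $V$-arcs} and those of $W \cap S$ the {\it $W$-arcs}. Let
$E$ be the set of all these arcs. They are pairwise disjoint.

\begin{dfn}
For distinct $e,f \in E$ we write $f \prec e$ if either
\begin{enumerate}
  \item both are $V$-arcs, and $e$ separates $f$ from $x$ in $V$, or
  \item both are $W$-arcs, and $f$ separates $e$ from $x$ in $W$.
\end{enumerate}
\end{dfn}

This partial order runs toward $x$ in $V$ and away from $x$ in $W$. It never
compares a $V$-arc with a $W$-arc.

\subsection{The region $X$}

Let $I=[-1,1]$. Choose a thin product neighborhood $W \times I$ of
$W=W \times \{0\}$ in $\CW$ that meets $H$ in $\partial W \times I$, meets
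$S$ in $(W \cap S) \times I$, and meets $V$ in $\{x\} \times I$. Cut $W$
along an arc $\omega$ into a small half-disk $W_0$ around $x$, disjoint from
$S$, and a remaining disk $W'$. Let $X \subset N$ be the region obtained by
cutting
\[\CV \cup (W' \times I)\]
along $S$. It meets each ball $B_i$ in a copy of the planar surface
\[R=P \cup \big((W \cap S) \times I\big) \subset S,
\qquad \mbox{where } P=S \cap \CV.\]

\subsection{The graph $\Gamma$}

Each $e \in E$ determines a rectangle in $R$, its {\it band}. The band is a
union of parallel arcs properly embedded in $R$, its {\it rungs}.
\begin{itemize}
  \item If $e$ is a $V$-arc, its band is a thin product neighborhood of $e$
  in the disk $P$. The rungs are $e$ and its parallel copies.
  \item If $e$ is a $W$-arc, its band is $e \times I$. The rungs are the
  arcs $\{p\} \times I$ with $p \in e$.
\end{itemize}
The bands are disjoint, and the rest of $R$ consists of the disks into which
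the bands of the $V$-arcs divide $P$. So $R$ is a regular neighborhood of a
graph $\Gamma \subset S$ with one vertex in each of these disks and one edge
through each band, crossing each rung once. Loops and multiple edges may
occur. We identify the set of edges of $\Gamma$ with $E$. Since $P$ is a disk,
the edges given by the $V$-arcs form a spanning tree of $\Gamma$.

\subsection{The disks $D(e)$}

The sphere $S$ cuts $V$ and $W'$ into disks, which we call {\it pieces} and
regard as disjoint subsets of $N$. Let $V_0$ be the piece of $V$ containing
$x$. For a $V$-arc $e$, let $D(e)$ be the piece of $V$ adjacent to $e$ on the
side away from $x$.

A piece $Q$ of $W'$ is a polygon whose sides lie alternately in $H$ and in
$S \cup \omega$. Exactly one side of the second kind separates $Q$ from $x$
in $W$; call it the {\it base} of $Q$. Every other side $e$ of the second
kind is a $W$-arc. Join the interior of each such $e$ to the interior of the
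base by an arc $\delta_e$ properly embedded in $Q$, choosing these arcs to be
disjoint. Doing this in every piece gives exactly one arc $\delta_e$ for each
$W$-arc $e$. Put $D(e)=\delta_e \times I$.

\begin{lem}
\label{l:setup}
The disks $D(e)$, $e \in E$, are pairwise disjoint inner disks for $X$.
Moreover:
\begin{enumerate}
  \item The disk $D(e)$ meets $B_1 \cup B_2$ in exactly one rung of the band
  of $e$, possibly together with rungs of the bands of arcs $f \prec e$.
  \item $X/\{D(e) : e \mbox{ is a $W$-arc}\} \simeq \CV_1 \sqcup \CV_2$.
  \item $(V_0,W_0)$ is a cancelling pair for $X$. It misses $D(e)$ for every
  $V$-arc $e$, and it meets $B_1 \cup B_2$ only in $V$-arcs.
\end{enumerate}
\end{lem}

\begin{proof}
As $V$ misses $W' \times I$, the pieces of $V$ are inner disks for $X$ and
miss the disks $\delta_e \times I$. The latter are disjoint from one another.
They are inner disks because $\delta_e$ misses $H$ and has its ends on
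$S \cup \omega$.

(1) If $e$ is a $V$-arc, then $D(e)$ meets $S$ in $e$ and in $V$-arcs that
$e$ separates from $x$. If $e$ is a $W$-arc, then one end of $\delta_e$
contributes a rung of the band of $e$. The other end lies either on $\omega$,
which misses $S$, or on a $W$-arc $f$ separating $e$ from $x$, where it
contributes a rung of the band of $f$.

(2) The arcs $\delta_e$ in a piece $Q$ fan out from the base, one to each
remaining side not in $H$. So they cut $Q$ into disks, each of which contains
exactly one of the sides in $H$. Hence in $M_i$ the region in question is
$\CV_i \cap M_i^*$ with some disjoint balls attached, each along one disk.
The region $\CV_i$ is also obtained from $\CV_i \cap M_i^*$ by attaching a
ball along a disk.

(3) The half-disk $W_0$ meets $X$ exactly in $\partial W_0$, misses $S$, and
meets $V$ only in the point $x \in V_0$. The piece $V_0$ misses the other
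pieces of $V$ and meets $S$ only in $V$-arcs.
\end{proof}

\section{Orderings}
\label{s:orderings}

\begin{dfn}
An {\it ordering} is a list $\sigma=(e_1,\dots,e_n)$ of the elements of $E$
in which $f$ comes before $e$ whenever $f \prec e$. An edge is
{\it redundant} for $\sigma$ if it is the earliest edge of some embedded
cycle of $\Gamma$. We put
\[X(\sigma)=X/\{D(e) : e \mbox{ is redundant for } \sigma\}.\]
\end{dfn}

Fix an ordering $\sigma$. Write $D_k=D(e_k)$, and let $J$ be the set of $k$
for which $e_k$ is redundant. Let $\Gamma_k$ be the subgraph of $\Gamma$
consisting of all the vertices and the edges $e_k,\dots,e_n$. Then $k \in J$
exactly when $e_k$ lies on a cycle of $\Gamma_k$, that is, when deleting
$e_k$ from $\Gamma_k$ lowers the first Betti number by one. Hence
$|J|=b_1(\Gamma)$, whatever the ordering.

We now find an outer disk to cancel each $D_k$ with $k \in J$. Let $R_k$ be
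obtained from $R$ by deleting the bands of $e_1,\dots,e_{k-1}$ and shrinking
slightly, by an amount that increases with $k$. Then $R_k$ is a regular
neighborhood of $\Gamma_k$, and the boundaries
$\partial R_1,\dots,\partial R_n$ are disjoint and lie in the interior of
$R$. If $j<k$ then $\partial R_k$ misses the band of $e_j$. If $j \ge k$ then
it runs through that band in two strands, one on each side of the edge, and
each strand crosses each rung once.

Let $k \in J$. A cycle of $\Gamma_k$ through $e_k$ separates the sphere $S$
and misses $\partial R_k$. So the two strands in the band of $e_k$ belong to
different components of $\partial R_k$. Let $c_k$ be one of these components;
it runs through the band of $e_k$ exactly once.

The loops $c_k$, $k \in J$, are disjoint, so in each ball $B_i$ they bound
disjoint, properly embedded disks $C_k^i$. These are outer disks for $X$. Let
$C_k$ be whichever of $C_k^1$ and $C_k^2$ lies in the same component of $N$
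as $D_k$. By Lemma \ref{l:setup}(1), for each $k \in J$,
\begin{equation}
\label{e:triangular}
\begin{gathered}
(D_k,C_k) \mbox{ is a cancelling pair for } X, \mbox{ and}\\
D_j \cap C_k^i=\emptyset \mbox{ for all } j<k \mbox{ and } i=1,2.
\end{gathered}
\end{equation}
For $0 \le a \le b \le n$ we may therefore form the region
\[X_{a,b}=X/\big(\{D_j : j \in J,\ j \le a\}
\cup \{C_j : j \in J,\ j>b\}\big).\]

\begin{lem}
\label{l:trade}
$X_{k,k} \simeq X(\sigma)$ for every $0 \le k \le n$.
\end{lem}

\begin{proof}
Since $X_{n,n}=X(\sigma)$, it is enough to compare $X_{k,k}$ with
$X_{k-1,k-1}$. If $k \notin J$ they are equal. If $k \in J$, then by
\eqref{e:triangular} the disks $D_k$ and $C_k$ miss all the disks used to
form $X_{k-1,k}$, and so are a cancelling pair for that region. By Lemma
\ref{l:cancel},
\[X_{k,k}=X_{k-1,k}/D_k \simeq X_{k-1,k}/C_k=X_{k-1,k-1}. \qedhere\]
\end{proof}

\section{Swapping Edges}

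\begin{lem}
\label{l:swap}
Suppose the orderings $\sigma$ and $\tau$ differ by a swap of two consecutive
edges. Then either $X(\sigma) \simeq X(\tau)$, or $X(\sigma)$ has a
cancelling pair.
\end{lem}

\begin{proof}
Use the notation of Section \ref{s:orderings} for $\sigma$, and let $e=e_k$
and $f=e_{k+1}$ be the swapped edges. In passing from $\sigma$ to $\tau$, the
set of edges that follow $e$ shrinks, the set that follow $f$ grows, and the
set that follow any other edge is unchanged. So $e$ may cease to be
redundant, $f$ may become redundant, and no other change is possible. Both
orderings have $b_1(\Gamma)$ redundant edges. Hence either they have the same
redundant edges, in which case $X(\sigma)=X(\tau)$, or else
\begin{center}
$e$ is redundant for $\sigma$ only, and $f$ is redundant for $\tau$ only.
\end{center}
Assume the latter. Then the two orderings have the same set $J$, which
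contains $k$ but not $k+1$.

We claim that $c_k$ runs through the band of $f$ exactly once. It does so at
most twice. The edges whose bands it runs through an odd number of times form
a mod 2 cycle in $\Gamma_k$ that contains $e$. If $f$ were not among them,
then $e$ would lie on an embedded cycle of $\Gamma_k$ avoiding $f$, and would
be redundant for $\tau$. This proves the claim.

The graphs $\Gamma_j$ with $j \ne k+1$ are the same for the two orderings.
Together with the claim, this shows that the loops $c_j$ and disks $C_j^i$
chosen for $\sigma$ are also valid choices for $\tau$. With these choices the
region $Z=X_{k-1,k+1}$ is the same for both orderings. Lemma \ref{l:trade},
applied to each ordering at the index $k+1$, gives
\[X(\sigma) \simeq Z/D(e) \qquad \mbox{and} \qquad X(\tau) \simeq Z/D(f).\]

Let $M_i$ be the component of $N$ containing $D(f)$, and put $C=C_k^i$. By
\eqref{e:triangular} for $\tau$, the pair $(D(f),C)$ is a cancelling pair for
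$Z$.

\medskip

\noindent {\bf Case 1.} {\it $D(e)$ lies in $M_i$.} By \eqref{e:triangular}
for $\sigma$, the pair $(D(e),C)$ is also a cancelling pair for $Z$. Lemma
\ref{l:cancel} gives $Z/D(e) \simeq Z/C \simeq Z/D(f)$, so
$X(\sigma) \simeq X(\tau)$.

\medskip

\noindent {\bf Case 2.} {\it $D(e)$ lies in the other component of $N$.} Then
$D(f)$ and $C$ both miss $D(e)$. They are therefore a cancelling pair for
$Z/D(e)$, which is isotopic to $X(\sigma)$.
\end{proof}

\section{An Example}

The following small case illustrates the argument, but is not needed for the
proof. Suppose that $x \in M_1^*$ and that $E$ consists of one $V$-arc $v$
and one $W$-arc $w$. Then $D(w) \subset M_1$ and $D(v) \subset M_2$, and
$X/D(w) \simeq \CV_1 \sqcup \CV_2$. The graph $\Gamma$ has two vertices,
joined by the edge $v$.

If the endpoints of $v$ and $w$ do not alternate around $\partial P$, then
$w$ is a loop of $\Gamma$. It is the only redundant edge for either ordering.
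A curve parallel to this loop misses the arc $v$, and bounds a disk
$C \subset B_1$ that cancels $D(w)$. Although $D(w)$ meets $W_0$, the disk
$C$ misses both $V_0$ and $W_0$. So $(V_0,W_0)$ is a cancelling pair for
$X/C \simeq X/D(w)$, and $H_1$ is stabilized.

If the endpoints alternate, then $\Gamma$ is a cycle of length two and $R$ is
an annulus. The redundant edge is whichever is listed first, and we are in
Case 2 of Lemma \ref{l:swap}. The core of $R$ bounds a disk in $B_2$ that
cancels $D(v)$, and $H_2$ is stabilized.

\section{The Stability Theorem}

\begin{thm}
\label{t:main}
For $i=1,2$, let $H_i$ be a Heegaard surface in a closed, orientable
3-manifold $M_i$. If $H_1 \# H_2$ is stabilized in $M_1 \# M_2$, then at
least one of $H_1$ and $H_2$ is stabilized.
\end{thm}

\begin{proof}
By Fact \ref{f:stabilized} there is a cancelling pair $(V,W)$ for $\CV$, to
which we apply the construction of Section \ref{s:graph}. List the $V$-arcs
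as $v_1,\dots,v_p$ and the $W$-arcs as $w_1,\dots,w_q$, each list being
compatible with $\prec$. Either list may be empty. Consider the orderings
\[\sigma=(w_1,\dots,w_q,v_1,\dots,v_p) \quad \mbox{and} \quad
\tau=(v_1,\dots,v_p,w_1,\dots,w_q).\]

Since the $V$-arcs give a spanning tree of $\Gamma$, the redundant edges for
$\sigma$ are exactly the $W$-arcs. So $X(\sigma) \simeq \CV_1 \sqcup \CV_2$,
by Lemma \ref{l:setup}(2).

For $\tau$, the region $X_{p,p}$ is formed using some of the disks $D(v_j)$,
and outer disks in $B_1 \cup B_2$ whose boundaries miss the bands of all the
$V$-arcs. By Lemma \ref{l:setup}(3) all of these disks miss $V_0$ and $W_0$.
Thus $(V_0,W_0)$ is a cancelling pair for $X_{p,p}$, and by Lemma
\ref{l:trade} the region $X(\tau)$ has a cancelling pair.

There is a sequence $\sigma=\sigma_0,\sigma_1,\dots,\sigma_m=\tau$ in which
each step swaps a $W$-arc with a $V$-arc that immediately follows it. Every
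$\sigma_r$ is an ordering, because $\prec$ does not compare such arcs. By
Lemma \ref{l:swap}, if $X(\sigma_{r+1})$ has a cancelling pair then so does
$X(\sigma_r)$. Working back from $\tau$, we find that $X(\sigma)$ has a
cancelling pair, and hence so does $\CV_1 \sqcup \CV_2$. The two disks of
this pair meet, so they lie in the same $M_i$. By Fact \ref{f:stabilized},
the surface $H_i$ is stabilized.
\end{proof}

\end{document}
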